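\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Enone}{\textbf{En1}}
\newcommand{\Entwo}{\textbf{En2}}
\newcommand{\De}{\textbf{De}}
\newcommand{\Img}{\mathrm{Im}\,}

\begin{document}

\title{A Box-Packing Proof of the Zero-Error Compression Capacity
for Binary Arithmetic Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Guang and Zhang on
zero-error distributed compression of the binary arithmetic sum $X+Y$. The
theorem concerns an encoder that sees both $X$ and $Y$ and an encoder that
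sees only $Y$, whose channels to the decoder have capacities
$C_1\geq C_2$. It states that the compression capacity is
$(C_1-C_2)\log_3 2+C_2$. The difficulty is in the converse, which needs a
sharp lower bound on the size of a sumset. We obtain this bound by writing
down disjoint boxes of equal volume inside a region whose volume is the size
of the sumset. The argument uses no graph coloring, no induction on the block
length and no linear programming. Its only analytic ingredient is the
midpoint concavity of a power function. For completeness, we also derive the
capacities of the other three configurations of the system and the
consequence for network function computation.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{zero-error distributed function
compression system} introduced by Guang and Zhang~\cite{GZ}. Two encoders
\Enone{} and \Entwo{} have access to binary sources $X$ and $Y$,
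respectively, and two switches determine whether each encoder also has access
to the other source. The encoders reach a decoder \De{} through noiseless
channels of capacities $C_1\geq C_2$. The decoder must output the integer sum
$f(X,Y)=X+Y$ without error, and the \emph{compression capacity} is the best
possible number of sums per use of the system.

Three of the four switch settings yield to direct counting. In the fourth,
denoted by $(01;C_1,C_2;f)$ and shown in Fig.\,\ref{fig:model}, only \Enone{}
sees both sources. The main theorem of~\cite{GZ} gives its capacity as
\begin{equation}\label{eq:main}
\mC(01;C_1,C_2;f)=(C_1-C_2)\log_3 2+C_2 .
\end{equation}
Our purpose is to prove \eqref{eq:main}, for all real $C_1\geq C_2>0$, by a
simpler argument.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,thick,
  blk/.style={draw,minimum height=2em,minimum width=3em}]
\node (x) at (0,0) {$X$};
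\node (y) at (0,-1.8) {$Y$};
\node[blk] (e1) at (2.8,0) {\Enone};
\node[blk] (e2) at (2.8,-1.8) {\Entwo};
\node[blk] (d) at (6,-0.9) {\De};
\node (o) at (8.4,-0.9) {$X+Y$};
\draw[->] (x)--(e1); \draw[->] (y)--(e1); \draw[->] (y)--(e2);
\draw[->] (e1)--node[above]{$C_1$}(d);
\draw[->] (e2)--node[below]{$C_2$}(d);
\draw[->] (d)--(o);
\end{tikzpicture}
\caption{The configuration $(01;C_1,C_2;f)$.}\label{fig:model}
\end{figure}

\subsection{Related Works}

Distributed computation of a function with vanishing error goes back to
K\"orner and Marton~\cite{KM}, and zero-error coding with side information to
Witsenhausen~\cite{Wit}. The present model is close to zero-error network
function computation~\cite{AFKZ,GYYL}, where \eqref{eq:main} was used
in~\cite{GZ} to show that the upper bound of Guang \emph{et al.}~\cite{GYYL}
is not always tight.

We know of two earlier proofs of the converse in \eqref{eq:main}. The original
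one~\cite{GZ} passes through colorings of conflict graphs and an optimization
over partitions to reach the sumset inequality
\begin{equation}\label{eq:sumset}
\big|\{0,1\}^k+\mL\big|\geq 2^k\,|\mL|^{\log_2(3/2)},
\qquad \mL\subseteq\{0,1\}^k .
\end{equation}
There, \eqref{eq:sumset} is proved by induction on $k$. The inductive step
treats the larger and the smaller section of $\mL$ differently, and it rests
on a separate asymmetric inequality for the so-called aitch-function
\cite[Lemmas~4 and~5]{GZ}. A min-max calculation then gives the capacity.

The second proof is contained in the recent work of Zhang, Yang and
Guang~\cite{ZYG}, who characterize the rate region for arbitrary finite
sources and target functions. They define the $\alpha$-covering number of a
set family by a linear program, and show it to be multiplicative by using
duality and Minkowski's inequality. The converse in \eqref{eq:main} follows
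from \cite[Theorem~2]{ZYG} on evaluating this program for the family
$\{\{0,1\},\{1,2\}\}$ at $\alpha=1/\log_2(3/2)$. Their theorem is much more
general than the one treated here.

Sumsets in cubes have also been studied for their own sake.
Woodall~\cite{Woo} and Hajela and Seymour~\cite{HS} proved that
$|\mathcal{M}+\mL|\geq(|\mathcal{M}|\,|\mL|)^{(\log_2 3)/2}$ for
$\mathcal{M},\mL\subseteq\{0,1\}^k$; see \cite{BIKM,GR} for larger alphabets.
For $\mathcal{M}=\{0,1\}^k$ and a nonempty proper subset $\mL$, that bound is
weaker than \eqref{eq:sumset}.

\subsection{Contributions and Organization of the Paper}

Our contribution is a direct proof of \eqref{eq:sumset}. Its left side is the
volume of $\mL+[0,2)^k$. Inside this region we place one explicit box for each
word of $\mL$. The boxes have equal volumes because a product telescopes, and
they are disjoint because a power function is concave. This packing takes the
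place of the induction and the aitch-function inequality in~\cite{GZ}, and of
the multiplicativity theorem in~\cite{ZYG}. One application of the pigeonhole
principle then gives the converse for all $C_1$ and $C_2$ at once.

The capacity formulas, the statement \eqref{eq:sumset}, the time-sharing code
and the idea of looking at a largest preimage under the second encoder are all
due to Guang and Zhang~\cite{GZ}. The packing draws on two classical ideas.
Thickening a lattice set by a cube in order to count by volume is a standard
device, used for instance by Green and Tao~\cite{GT}. Allocating space one
coordinate at a time according to conditional probabilities is the principle
behind Knothe's proof of the Brunn--Minkowski inequality~\cite{Kno} and behind
arithmetic coding~\cite{CT}. To our knowledge, the packing itself is new. Our
proofs of the capacity formulas use no result from these works.

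Section~\ref{sec:model} fixes the model, and Section~\ref{sec:easy} deals with
the three easy configurations. The main theorem is proved in
Section~\ref{sec:main}, which depends only on Section~\ref{sec:model}.
Section~\ref{sec:net} recovers the application to networks, and
Section~\ref{sec:concl} concludes.

\section{The Compression Model}\label{sec:model}

We use the definitions of~\cite{GZ}. Let $\mA=\{0,1\}$, let $C_1\geq C_2>0$ be
real numbers, and write $\log$ for $\log_2$. The memoryless source pair
$(X,Y)$ takes each value in $\mA\times\mA$ with positive probability. Hence
every pair $(\vec x,\vec y)\in\mA^k\times\mA^k$ can occur in a block of
length $k$, and the distribution plays no further role. Vectors are added
coordinatewise over the reals, and $U+V=\{u+v:u\in U,\ v\in V\}$ for sets $U$
and $V$ of vectors.

In the model $(\bs_1\bs_2;C_1,C_2;f)$, where $\bs_1,\bs_2\in\{0,1\}$, a
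\emph{$k$-shot code} $\bC=\{\phi_1,\phi_2;\psi\}$ has three parts:
\begin{itemize}
\item the map $\phi_1$ used by \Enone, which depends on $\vec x$, and also on
$\vec y$ if $\bs_2=1$;
\item the map $\phi_2$ used by \Entwo, which depends on $\vec y$, and also on
$\vec x$ if $\bs_1=1$;
\item the map $\psi:\Img\phi_1\times\Img\phi_2\to\{0,1,2\}^k$ used by \De.
\end{itemize}
The code is \emph{admissible} if $\psi(\phi_1,\phi_2)=\vec x+\vec y$ for every
pair $(\vec x,\vec y)$. The number $n(\bC)$ of uses of the system is the least
positive integer $n$ such that
\begin{equation}\label{eq:uses}
|\Img\phi_1|\leq 2^{nC_1}\quad\text{and}\quad|\Img\phi_2|\leq 2^{nC_2}.
\end{equation}
The \emph{compression capacity} $\mC(\bs_1\bs_2;C_1,C_2;f)$ is the supremum of
the rate $k/n(\bC)$ over all $k\geq1$ and all admissible $k$-shot codes. In
particular, an admissible code that satisfies \eqref{eq:uses} for some
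positive integer $n$ has rate at least $k/n$.

\section{The Compression Capacities for
$\bs_1\bs_2=00$, $10$ and $11$}\label{sec:easy}

\begin{theorem}[{\cite[Theorems~1--3]{GZ}}]\label{thm:easy}
For $C_1\geq C_2>0$,
\[
\mC(00;C_1,C_2;f)=\mC(10;C_1,C_2;f)=C_2
\quad\text{and}\quad
\mC(11;C_1,C_2;f)=\frac{C_1+C_2}{\log 3}.
\]
\end{theorem}

\begin{proof}
Let $\bs_1\bs_2$ be $00$ or $10$. With $\vec x$ fixed, $\phi_1$ is constant
while the sum takes $2^k$ values. So $|\Img\phi_2|\geq2^k$, and
\eqref{eq:uses} gives $k/n\leq C_2$. Forwarding $k=\lfloor nC_2\rfloor$ bits
of each source satisfies \eqref{eq:uses} and approaches this rate as
$n\to\infty$.

Let $\bs_1\bs_2=11$. The decoder has $3^k$ possible outputs, so
$3^k\leq2^{n(C_1+C_2)}$. To approach equality in rate, let the $i$th encoder
send $k_i=\lfloor nC_i/\log3\rfloor$ of the $k=k_1+k_2$ sums, and let
$n\to\infty$.
\end{proof}

\section{The Compression Capacity for $\bs_1\bs_2=01$}\label{sec:main}

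\begin{theorem}[{\cite[Theorems~4 and~5]{GZ}}]\label{thm:main}
For $C_1\geq C_2>0$,
\[
\mC(01;C_1,C_2;f)=(C_1-C_2)\log_3 2+C_2 .
\]
In particular, $\mC(01;2,1;f)=\log_3 6$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Direct Part:}

For a large integer $n$, put
\[
a=\lfloor n(C_1-C_2)\log_3 2\rfloor,\qquad b=\lfloor nC_2\rfloor,
\qquad k=a+b .
\]
In the first $a$ positions, \Enone{} sends $x_i+y_i$. In the last $b$
positions, \Enone{} sends $x_i$ and \Entwo{} sends $y_i$. This code is
admissible, and
\[
|\Img\phi_1|=3^a2^b\leq2^{nC_1},\qquad|\Img\phi_2|=2^b\leq2^{nC_2}.
\]
Its rate is thus at least $(a+b)/n$, which tends to $(C_1-C_2)\log_3 2+C_2$.

\medskip
\noindent\textbf{Converse Part:}

Let $\tau=\log(3/2)$ and $\beta=1-\tau=\log(4/3)$, so that $0<\beta<1$ and
$2^{-\beta}=3/4$.

\begin{lemma}\label{lem:pack}
Every nonempty set $\mL\subseteq\mA^k$ satisfies
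$|\mA^k+\mL|\geq2^k|\mL|^{\tau}$.
\end{lemma}

\begin{proof}
The region $\Omega=\mL+[0,2)^k$ is the disjoint union of the unit cubes
$\vec z+[0,1)^k$ with $\vec z\in\mA^k+\mL$. Its volume is therefore
$|\mA^k+\mL|$.

For $\vec y\in\mL$ and $0\leq i\leq k$, let $N_i(\vec y)$ be the number of
words in $\mL$ that begin with $y_1,\dots,y_i$. Thus $N_0(\vec y)=|\mL|$ and
$N_k(\vec y)=1$. For $1\leq i\leq k$, put
\[
p_i(\vec y)=\frac{N_i(\vec y)}{N_{i-1}(\vec y)},\qquad
w_i(\vec y)=2\,p_i(\vec y)^{\beta},\qquad
I_i(\vec y)=
\begin{cases}
\big(0,\ w_i(\vec y)\big), & \text{if } y_i=0;\\
\big(3-w_i(\vec y),\ 3\big), & \text{if } y_i=1.
\end{cases}
\]
Consider the open boxes $B(\vec y)=I_1(\vec y)\times\cdots\times I_k(\vec y)$;
see Fig.\,\ref{fig:boxes}.
\begin{enumerate}
\item \emph{Each box lies in $\Omega$.} Since $w_i(\vec y)\leq2$, we have
$I_i(\vec y)\subseteq[y_i,y_i+2)$.

\item \emph{Each box has volume $2^k|\mL|^{-\beta}$.} The product of the
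$p_i(\vec y)$ telescopes to $1/|\mL|$.

\item \emph{The boxes are disjoint.} Let $\vec y,\vec y\,'\in\mL$ first differ
in position $i$. Every word of $\mL$ that begins with their common prefix
continues with $y_i$ or with $y'_i$, so $p_i(\vec y)+p_i(\vec y\,')=1$. By the
concavity of $t\mapsto t^\beta$,
\begin{equation}\label{eq:jensen}
w_i(\vec y)+w_i(\vec y\,')\leq4\cdot(1/2)^{\beta}=3 .
\end{equation}
The intervals $I_i(\vec y)$ and $I_i(\vec y\,')$ lie at opposite ends of
$(0,3)$, so they do not meet.
\end{enumerate}
Adding the volumes of the $|\mL|$ boxes gives
$|\mA^k+\mL|\geq|\mL|\cdot2^k|\mL|^{-\beta}=2^k|\mL|^\tau$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.45]
\filldraw[fill=blue!15]  (0,0)     rectangle (1.690,1.5);
\filldraw[fill=green!20] (0,1.5)   rectangle (1.690,3);
\filldraw[fill=red!15]   (1.732,0) rectangle (3,2);
\draw[very thick] (0,0)--(3,0)--(3,2)--(2,2)--(2,3)--(0,3)--cycle;
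\node at (0.845,0.75) {$B(00)$};
\node at (0.845,2.25) {$B(01)$};
\node at (2.366,1)    {$B(10)$};
\foreach \t in {0,1,2,3}{
  \node[below] at (\t,0) {\small$\t$};
  \node[left]  at (0,\t) {\small$\t$};}
\end{tikzpicture}
\caption{The packing for $\mL=\{00,01,10\}$. The outlined region $\Omega$ has
area $|\mA^2+\mL|=8$, and each box has area
$4\cdot3^{-\beta}\approx2.535$.}\label{fig:boxes}
\end{figure}

Now take an admissible $k$-shot code $\bC$, and let $n=n(\bC)$ and
$m=|\Img\phi_2|$. By the pigeonhole principle, $\phi_2$ is constant on some
set $\mL\subseteq\mA^k$ with $|\mL|\geq2^k/m$. As $(\vec x,\vec y)$ ranges
over $\mA^k\times\mL$, the decoder outputs every element of $\mA^k+\mL$,
although only its first input varies. Hence, by Lemma~\ref{lem:pack},
\begin{equation}\label{eq:tradeoff}
|\Img\phi_1|\geq|\mA^k+\mL|\geq2^k(2^k/m)^{\tau}=3^k\,m^{-\tau}.
\end{equation}
Together with \eqref{eq:uses}, this gives $k\log3\leq n(C_1+\tau C_2)$. Since
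$\tau=\log3-1$,
\[
\frac kn\leq\frac{C_1+\tau C_2}{\log3}=(C_1-C_2)\log_3 2+C_2 .
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Remarks on the Packing}

\begin{remark}
The exponent need not be guessed in advance. Side lengths of the form
$2p^\beta$ make the volumes telescope for any $\beta$, and a smaller $\beta$
gives larger boxes. At an even split, two sides must fit into an interval of
length $3$. This forces $2\cdot2^{-\beta}\leq3/2$, that is,
$\beta\geq\log(4/3)$. By \eqref{eq:jensen}, uneven splits impose no further
condition.
\end{remark}

\begin{remark}
If $\mL$ is a subcube of dimension $a$, then every box has $a$ sides of length
$3/2$ and $k-a$ sides of length $2$, and the boxes fill $\Omega$ up to a set
of volume zero. The preimages under $\phi_2$ in the direct part are such
subcubes. Accordingly, that code meets \eqref{eq:tradeoff} with equality at
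every block length.
\end{remark}

\section{The Consequence for Network Function Computation}\label{sec:net}

For integers $C_1\geq C_2\geq1$, the network $\mN(C_1,C_2)$ of~\cite{GZ} has
source nodes $\sigma_1$ and $\sigma_2$, which hold $\vec x$ and $\vec y$,
relay nodes $v_1$ and $v_2$, and a sink $\rho$. Each of the links
$\sigma_1\to v_1$, $\sigma_2\to v_1$, $\sigma_2\to v_2$ and $v_1\to\rho$
consists of $C_1$ parallel edges, and the link $v_2\to\rho$ consists of $C_2$
parallel edges. In a \emph{$(k,n)$ network code}, each edge carries $n$ bits
determined by the data available at its tail, and $\rho$ outputs
$\vec x+\vec y$ for all $\vec x,\vec y\in\mA^k$. The \emph{computing capacity}
is the supremum of $k/n$ over such codes.

\begin{cor}[{\cite[Section~V]{GZ}}]
The computing capacity of the binary arithmetic sum over $\mN(C_1,C_2)$ is
$(C_1-C_2)\log_3 2+C_2$.
\end{cor}

\begin{proof}
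In a $(k,n)$ network code, the messages leaving $v_1$ and $v_2$ define an
admissible code for $(01;C_1,C_2;f)$ that satisfies \eqref{eq:uses}. So
Theorem~\ref{thm:main} bounds $k/n$ from above. In the other direction, the
code of the direct part has $k=a+b\leq nC_1$. The sources can therefore
forward their whole vectors to the relays, which then act as \Enone{} and
\Entwo.
\end{proof}

As evaluated in \cite[Section~V-B]{GZ}, the upper bound of~\cite{GYYL} for
this network equals $\min\{C_1,(C_1+C_2)/\log3\}$. The capacity
$(C_1+\tau C_2)/\log3$ is less than the second term because $\tau<1$, and it
is less than the first term when $C_1>C_2$. We thus recover the conclusion
of~\cite{GZ} that the bound is not tight whenever $C_1>C_2$.

\section{Conclusion}\label{sec:concl}

We have reproved the capacity formulas of Guang and Zhang for all four
configurations of their system. In the one difficult configuration, the
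converse comes down to choosing a largest preimage under the second encoder
and packing one box for each of its words. The packing also accounts for the
factor $\log(3/2)$ by which a bit from the second encoder is discounted: it
comes from two boxes sharing an interval of length $3$ equally.

\end{document}
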